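\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{invariant}{Invariant}

\newcommand{\ds}{\mathcal{D}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\ins}{\textsc{Insert}}
\newcommand{\del}{\textsc{Delete}}
\newcommand{\extract}{\textsc{Extract-Min}}
\newcommand{\search}{\textsc{Search}}
\SetKwProg{Fn}{Function}{:}{}
\DontPrintSemicolon

\title{A Simpler Directed Single-Source Shortest Path Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that single-source shortest paths (SSSP) in a directed graph with non-negative real weights can be computed deterministically in $O(m\sqrt{\log n}+\sqrt{mn\log n\log\log n})$ time, a theorem of [Duan, Mao, Shu, Yin 2026]. Their recursive algorithm is replaced by one loop, which runs small local searches and keeps disjoint connected vertex sets in a priority queue. Correctness follows from one invariant, and the cost of the queue from one charging argument.
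\end{abstract}

\section{Introduction}

In the single-source shortest path (SSSP) problem we are given a directed graph with $n$ vertices, $m$ edges of non-negative real weight, and a source $s$, and we must find the distance from $s$ to each vertex. Weights may only be added and compared.

Dijkstra's algorithm \cite{Dij59} with a Fibonacci heap \cite{FT87} takes $O(m+n\log n)$ time, and it sorts the vertices by distance along the way. Duan, Mao, Mao, Shu and Yin \cite{DMMSY25} showed that sorting can be avoided in directed graphs, obtaining $O(m\log^{2/3}n)$ time with a recursive procedure called bounded multi-source shortest path (BMSSP). Duan, Mao, Shu and Yin \cite{DMSY26} refined that procedure and proved the following.

\begin{theorem}[\cite{DMSY26}]\label{thm:main}
There is a deterministic comparison-addition algorithm that solves SSSP on directed graphs with non-negative real edge weights in $O(m\sqrt{\log n}+\sqrt{mn\log n\log\log n})$ time.
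\end{theorem}

In this work we prove Theorem~\ref{thm:main}, for all densities, with a different and much simpler algorithm (Algorithm~\ref{alg:main}). It has no recursion, and hence no partial executions and no merging of queues between levels. It also needs no pivots, no tree partition and no tie-breaking among paths. The only results used without proof are Fibonacci heaps and linear-time selection.

\subsection{Technical Overview}

Suppose for now that degrees are bounded. Dijkstra's algorithm pays $O(\log n)$ for an extraction that settles one vertex. We want each extraction to settle $k$ vertices. Our queue therefore stores disjoint \emph{clusters}. A cluster is a set of $k$ vertices that is connected when directions are ignored, and its key is an upper bound on their distance labels.

Call a vertex \emph{active} if one of its outgoing edges can still improve a label. An extraction is safe if no active vertex has a label below the smallest key. We maintain a local reason for this. From every active $v$ one can walk, ignoring directions and never meeting a label above that of $v$, either to a cluster whose key is at most the label of $v$ or to a \emph{pending} vertex. Before each extraction, all pending vertices are cleared by local searches of at most $k$ steps, which may create new clusters.

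This property is cheap to keep. Relaxing edges preserves it. If two clusters overlap, the one with the larger key can be discarded, since a walk that reaches it can continue to the other. When a settled vertex is removed from the graph, it is enough to make its neighbors pending. So the whole execution has only $O(n)$ local searches.

The queue sees at most $n/k$ extractions, but possibly $\Theta(n)$ insertions and deletions, so a deletion must cost much less than $\log n$. We keep the clusters in $O(\log n)$ unsorted buckets and split a bucket only when it reaches the front. A bucket created with $r$ clusters has at least $r$ clusters ahead of it, and their $rk$ vertices pay for splitting it. For $k\le\log n$ the total time is $O(nk\log\log n+(n/k)\log n)$, and we take $k\approx\sqrt{\log n/\log\log n}$.

\subsection{Related Works}

The closest work is \cite{DMSY26}. From it we take local searches of size $k$, the use of one queue entry for a connected group of $\Theta(k)$ vertices, and the charging of repairs to edges. That paper in turn credits the grouping to the bottleneck path algorithm of \cite{DLWX18}. Advancing to the smallest \emph{far} end of a local ball is an idea from parallel algorithms \cite{Spe97,BGST16}. Our queue is a variant of the lazy partition heap of Brodal, Iacono, Rysgaard and Wild \cite{BIRW26}, whose rule for joining buckets comes from lazy search trees \cite{SW20}; repeated splitting of the first bucket appears in quickheaps \cite{NP10}. What is new here is the invariant on walks, the algorithm built on it, and the analysis showing that deletions from the queue are cheap.

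We do not improve the running time. For $m=O(n)$, Grishin and Zabokritskiy \cite{GZ26}, building on two public drafts that they call B1 and C-HD, obtain the better bound $O(n\sqrt{\log n}(\log\log n)^{1/4})$. They run the recursion of \cite{DMSY26} inside its own local searches and add table lookups. For undirected graphs, the sorting bound was first beaten in \cite{DMSY23}, by an algorithm later derandomized in \cite{Yan26}, and faster randomized algorithms appear in \cite{KR26,GH26}.

\section{Preliminaries}

Let $G=(V,E)$ be the input, $w_{uv}\ge0$ the weight of edge $(u,v)$, and $\dis(v)$ the distance from $s$ to $v$. As in \cite{DMSY26}, all vertices are assumed reachable from $s$. Loops and all but the lightest of any parallel edges can be dropped in linear time, so $n-1\le m\le n^2$. We assume $n\ge4$, and logarithms are binary.

\subsection{Degree Reduction}\label{sec:degree}

We use the standard vertex-splitting reduction (see \cite{Fre83,DMSY26}). Fix an integer $\delta\ge1$. Replace each vertex with $\Delta$ incident edges by a zero-weight directed cycle of $\lceil\Delta/\delta\rceil$ copies, and attach at most $\delta$ of those edges to each copy. With any copy of $s$ as the source, every copy has the distance of its original. The new graph is built in $O(m)$ time. It has $N\le n+2m/\delta$ vertices, each incident to at most $\delta+2$ edges.

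\subsection{Comparison-Addition Model}

Adding or comparing two lengths takes unit time, and nothing else may be done with them. We rely on two deterministic tools that access keys only by comparisons.
\begin{itemize}
\item \emph{Fibonacci heaps} \cite{FT87}. In an initially empty heap that never holds more than $h\ge2$ items, insertion and decrease-key take $O(1)$ amortized time, and extracting the minimum takes $O(\log h)$ amortized time.
\item \emph{Selection} \cite{BFPRT73}. The median of $r$ items can be found in $O(r)$ time.
\end{itemize}

\subsection{Edge Relaxation and Active Vertices}\label{sec:active}

Each vertex has a label $d[v]$, initially $0$ for $s$ and $\infty$ otherwise. To \emph{scan} $u$ is to set $d[v]\gets\min\{d[v],d[u]+w_{uv}\}$ for every edge $(u,v)$. Labels change only through scans, so they never increase and always satisfy $d[v]\ge\dis(v)$.

A vertex $u$ is \emph{active} if $d[u]+w_{uv}<d[v]$ for some edge $(u,v)$. A vertex is inactive right after it is scanned, and an inactive vertex can become active only when its own label drops. If no vertex is active, then induction along shortest paths gives $d[v]=\dis(v)$ for all $v$.

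\section{The Main Result}

From now on $G$ denotes the graph after degree reduction. The theorem follows from this lemma.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $G$ have $N\ge4$ vertices, each incident to at most $\delta+2$ edges. For every integer $k\ge1$, Algorithm~\ref{alg:main} computes all distances from $s$ in time
\[
O\Bigl(N\delta\,(k\delta+k\log k+\log\log N)+\frac Nk\log N\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=\log\log n$, $\delta=\lceil\min\{m/n,\ell\}\rceil$ and $k=\bigl\lceil\sqrt{\log n/(\delta\ell)}\,\bigr\rceil$. Both roundings lose only a constant factor. We have $N=O(m/\delta)$ and $\log N=O(\log n)$, and each of $\delta$, $\log k$ and $\log\log N$ is $O(\ell)$. The running time is therefore
\[
O\Bigl(mk\ell+\frac{m\log n}{\delta k}\Bigr)=O\Bigl(m\sqrt{\ell\log n/\delta}\Bigr).
\]
Since $1/\delta\le\max\{1/\ell,\,n/m\}$, this is $O(m\sqrt{\log n}+\sqrt{mn\log n\log\log n})$.
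\end{proof}

\subsection{Data Structure}

The queue $\ds$ is initially empty. It stores sets of exactly $k$ vertices, each with a fixed key, and supports \ins, \del\ (given a pointer to the set) and \extract. When \extract\ returns a set with key $B$, we say that a vertex \emph{expires} if it belongs to some previously inserted set with key at most $B$, whether or not that set is still stored.

\begin{lemma}[Data Structure]\label{lem:ds}
Consider a sequence of operations with $I$ insertions in which
\begin{enumerate}
\item[(a)] sets stored at the same time are disjoint, and
\item[(b)] no set is inserted after one of its vertices has expired.
\end{enumerate}
There are at most $N/k$ extractions, and the sequence can be served online in $O(I\log\log N+(N/k)\log N)$ total time.
\end{lemma}

\begin{proof}
The vertices of an extracted set expire. By (a) and (b) the extracted sets are thus disjoint, so there are at most $N/k$ of them.

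\smallskip\noindent\textbf{Implementation.}
Order the sets by key, breaking ties by insertion time. We divide this order into consecutive intervals, initially just one. Each interval has a \emph{bucket}, which is an unsorted doubly linked list of its sets together with their number. The buckets are kept in an array, in order. \ins\ and \del\ find the right bucket by binary search and update it. \extract\ has four steps.
\begin{enumerate}
\item \emph{Open} the first non-empty bucket. Discard the buckets before it, and extend its interval over theirs.
\item While the first bucket holds $r>1$ sets, \emph{split} it at the median into the smallest $\lceil r/2\rceil$ sets and the other $\lfloor r/2\rfloor$.
\item Go through the buckets in order. As long as the current bucket and its successor together hold no more sets than all earlier buckets combined, \emph{join} the two by concatenating their lists.
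\item The first bucket, which is never joined, now holds only the smallest set. Remove and return that set, leaving the bucket empty.
\end{enumerate}
Let $t_j$ be the number of sets in the first $j$ buckets after step 3. Then $t_1=1$, $t_{j+2}>2t_j$ and $t_j\le N$. So between extractions there are at most $L=2\log N+2$ buckets, and \ins\ and \del\ take $O(\log\log N)$ time each. There are at most $I$ deletions. An extraction that opens a bucket of $r$ sets takes $O(r+\log N)$ time, including rebuilding the array, because the sizes in step 2 decrease geometrically.

\smallskip\noindent\textbf{The cost of opening buckets.}
At the end of an extraction, regard the first bucket and all buckets produced by splits or joins as newly \emph{born}. Thus a bucket is opened at most once, and its interval is fixed until then. Let $\sigma(A)$ be the size of bucket $A$ at birth, with $\sigma=0$ for the initial bucket. After birth a bucket grows only through \ins, so the opened buckets have total size at most $I+\sum_{A\text{ opened}}\sigma(A)$. It remains to bound this sum by $2LN/k$.

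Number the extractions in order. Suppose $A$ is born in extraction $a$ and opened in extraction $b>a$. Let $X_A$ be the union of the sets that lie in buckets before $A$ after step 3 of extraction $a$. There are at least $\sigma(A)$ such sets, because $A$ is the empty first bucket, the upper half of a split, or the result of a join. By (a), $|X_A|\ge k\,\sigma(A)$.

Take $v\in X_A$, and let $Z$ be the one of these sets that contains $v$. The set $Z$ precedes the interval of $A$, while the smallest set at extraction $b$ lies in that interval. Hence $Z$ leaves $\ds$ before extraction $b$, and $v$ expires at extraction $b$ or earlier. Let $f(v)\le b$ be the first extraction at which $v$ expires, and let $g(v)$ be the last extraction at whose start $v$ lies in a stored set.
\begin{itemize}
\item If $f(v)>a$, then $A$ exists at the start of extraction $f(v)$.
\item If $f(v)\le a$, then by (b) no set inserted after extraction $a$ contains $v$. So $a\le g(v)<b$, and $A$ exists at the end of extraction $g(v)$.
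\end{itemize}
These two moments depend only on $v$, and at most $L$ buckets exist at each. So every vertex lies in at most $2L$ of the sets $X_A$, and $k\sum_A\sigma(A)\le\sum_A|X_A|\le2LN$.
\end{proof}

\subsection{The Algorithm}

Besides the labels, Algorithm~\ref{alg:main} maintains the following.
\begin{itemize}
\item A bound $B$. A vertex $v$ is \emph{settled} if $d[v]\le B$.
\item An undirected graph $H$. It starts as the simple undirected graph underlying $G$, and vertices are removed from it over time.
\item A set $P$ of \emph{pending} vertices of $H$.
\item A queue $\ds$ of clusters, implemented by Lemma~\ref{lem:ds}. A \emph{cluster} is a set of $k$ vertices that induces a connected subgraph of $H$, together with a key (possibly $\infty$) that is at least each of their labels.
\end{itemize}
A search from $p$ grows a set $Z$. Its \emph{boundary} $\partial Z$ consists of the vertices of $H$ outside $Z$ that have a neighbor in $Z$, with the convention $\partial\emptyset=\{p\}$. Note that $Z$ grows along edges in either direction, whereas a scan relaxes only outgoing edges.

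\begin{algorithm}[ht]
\caption{Single-source shortest paths}\label{alg:main}
$B\gets0$; $P\gets\{s\}$; $\ds\gets\emptyset$\;
\While{$P\ne\emptyset$ \textup{or} $\ds\ne\emptyset$}{
  \eIf{$P\ne\emptyset$}{
    $\search(p)$ for an arbitrary $p\in P$\;
  }{
    $Z\gets\ds.\extract()$; $B\gets\key(Z)$; $P\gets Z$\label{line:extract}\;
  }
}
\Return $d$\;
\BlankLine
\Fn{$\search(p)$}{
  $Z\gets\emptyset$; $\lambda\gets0$\;
  \While{$|Z|<k$ \textup{and} $\partial Z\ne\emptyset$\label{line:loop}}{
    $u\gets$ a vertex of $\partial Z$ with the smallest label\;
    Scan $u$\;
    \If{$d[u]\le B$}{
      Delete from $\ds$ the cluster containing $u$, if there is one\;
      Add the neighbors of $u$ in $H$ to $P$, and remove $u$ from $H$ and from $P$\;
      \Return\label{line:early}\;
    }
    $Z\gets Z\cup\{u\}$; $\lambda\gets\max\{\lambda,d[u]\}$\label{line:grow}\;
  }
  Remove $p$ from $P$\label{line:clear}\;
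  \If{$|Z|=k$ \textup{and every cluster of $\ds$ that meets $Z$ has key greater than $\lambda$}}{
    Delete those clusters from $\ds$, and insert $Z$ with key $\lambda$\label{line:insert}\;
  }
}
\end{algorithm}

\subsection{Observations on the Algorithm}

\begin{observation}\label{obs}
Throughout the execution:
\begin{enumerate}
\item The members of $\ds$ are pairwise disjoint clusters.
\item A settled vertex stays settled, and every vertex outside $H$ is settled.
\item The operations on $\ds$ satisfy conditions (a) and (b) of Lemma~\ref{lem:ds}.
\end{enumerate}
\end{observation}

\begin{proof}
(1) The set $Z$ of a search is connected and has no label above $\lambda$, and line~\ref{line:insert} deletes all clusters that meet it. It remains a cluster while it is stored, since labels never increase and it is deleted when one of its vertices leaves $H$.

(2) Only unsettled vertices reach line~\ref{line:grow}, so a key exceeds $B$ when it is inserted. As $B$ is only ever reset to the smallest key, all stored keys remain at least $B$, and $B$ never decreases. So settled vertices stay settled, and only they are removed from $H$.

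(3) Condition (a) follows from part 1. A vertex that expires in line~\ref{line:extract} has label at most the new $B$. It is settled from then on and never again reaches line~\ref{line:grow}, which gives (b).
\end{proof}

\subsection{Correctness Analysis}

For a vertex $v$ of $H$, its \emph{basin} $C(v)$ is the connected component of $v$ in the subgraph of $H$ induced by the vertices with label at most $d[v]$. A pending vertex \emph{guards} $v$ if it lies in $C(v)$. A cluster \emph{guards} $v$ if it meets $C(v)$ and its key is at most $d[v]$. Such a cluster lies entirely inside $C(v)$, since it is connected and has no label above its key. Consequently,
\begin{equation}\label{eq:transfer}
\text{if clusters $Z,Z'$ meet and $\key(Z')\le\key(Z)$, then $Z'$ guards every vertex that $Z$ guards.}
\end{equation}
The \emph{guards} of $v$ are the members of $P$ and of $\ds$ that guard it. Basins and guards are used only in the analysis.

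\begin{invariant}
Every active vertex lies in $H$, has label at least $B$, and has a guard.
\end{invariant}

\begin{lemma}[Scanning]\label{lem:scan}
Scanning a vertex $u$ of $H$ preserves the invariant. Moreover, if $v$ is active after the scan, then $v\ne u$ and one of the following holds:
\begin{enumerate}
\item[(i)] $d[v]$ is unchanged, $v$ was active before, and $v$ keeps all its guards;
\item[(ii)] $d[v]$ dropped to a value at least $d[u]$, $u$ was active before, and all former guards of $u$ now guard $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The scan leaves $u$ inactive and does not change $d[u]$. If $d[v]$ is unchanged, then $v$ was already active and its basin can only have grown, so (i) holds. Otherwise $u$ was active, and the new label of $v$ is $d[u]+w_{uv}\ge d[u]\ge B$. The old label of $v$ therefore exceeded $B$, so $v$ lies in $H$ by Observation~\ref{obs}. As $v$ is adjacent to $u$ and $d[v]\ge d[u]$, the new basin of $v$ contains the old basin of $u$, and (ii) holds. In both cases $v$ satisfies the invariant.
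\end{proof}

\begin{lemma}[Searching]\label{lem:search}
$\search(p)$ preserves the invariant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scan}, the invariant holds after every scan of the search. We check the two ways in which the search can end.

\smallskip\noindent\textbf{The search returns in line~\ref{line:early}.}
The removed vertex $u$ has just been scanned, so it is inactive. Let $v$ be active, and consider its basin before the removal. If $u\notin C(v)$, then $v$ keeps its basin and all its guards, which lie inside the basin. If $u\in C(v)$, follow a path in $C(v)$ from $v$ to $u$. The vertex just before $u$ remains in the basin and is now pending, so it guards $v$.

\smallskip\noindent\textbf{The search reaches line~\ref{line:clear}.}
Until then $H$, $P$ and $\ds$ do not change. Call an active vertex \emph{dependent} if $p$ is its only guard. We claim that whenever the condition in line~\ref{line:loop} is tested,
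\begin{equation}\label{eq:claim}
\text{every dependent vertex $v$ satisfies $v\notin Z$ and $d[v]\ge\lambda$.}
\end{equation}
Note that \eqref{eq:claim} implies that $C(v)$ meets $\partial Z$. Indeed, $C(v)$ contains $p$, so either $Z=\emptyset$ and $p\in\partial Z$, or the connected set $C(v)$ contains both $p\in Z$ and $v\notin Z$.

The claim is trivial at the start. Consider an iteration that picks $u$, and put $\lambda'=\max\{\lambda,d[u]\}$. Before the scan, the basin of every dependent vertex $x$ meets $\partial Z$. So $d[x]\ge d[u]$ by the choice of $u$, and hence $d[x]\ge\lambda'$. Now let $v$ be dependent after the scan, and apply Lemma~\ref{lem:scan}.
\begin{itemize}
\item In case (i), $v$ was dependent before, so $d[v]\ge\lambda'$ and $v\notin Z\cup\{u\}$.
\item In case (ii), $u$ was dependent before, so $d[v]\ge d[u]\ge\lambda'$. The old label of $v$ was then greater than $\lambda'$. No label in $Z\cup\{u\}$ was, so $v\notin Z\cup\{u\}$.
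\end{itemize}
This proves \eqref{eq:claim}.

Only dependent vertices lose their last guard in line~\ref{line:clear}. If there is one, then $\partial Z\ne\emptyset$, so the loop ended with $|Z|=k$. In that case $Z$ with key $\lambda$ is a cluster, and it guards every dependent $v$, because $p\in Z\cap C(v)$ and $\lambda\le d[v]$.

Finally, suppose $|Z|=k$. If $Z$ meets a cluster of $\ds$ with key at most $\lambda$, then $\ds$ is unchanged, and by \eqref{eq:transfer} that cluster guards every vertex that $Z$ guards. Otherwise $Z$ is inserted, and by \eqref{eq:transfer} it guards every vertex that a deleted cluster guarded. So in all cases every active vertex ends with a guard.
\end{proof}

\begin{lemma}[Correctness]\label{lem:correct}
When Algorithm~\ref{alg:main} stops, $d[v]=\dis(v)$ for every vertex $v$.
\end{lemma}

\begin{proof}
Initially only $s$ can be active. It is pending and $d[s]=B$, so the invariant holds. Searches preserve it by Lemma~\ref{lem:search}. Before line~\ref{line:extract} we have $P=\emptyset$, so every active $v$ is guarded by a cluster of $\ds$. Hence $d[v]$ is at least the smallest key, which is the new $B$. If the extracted cluster guarded $v$, then its vertices, now pending, guard $v$. So extractions preserve the invariant too.

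At the end $P$ and $\ds$ are empty and there are no guards. Thus no vertex is active, and all labels are exact by Section~\ref{sec:active}.
\end{proof}

\subsection{Time Analysis}

\begin{lemma}[Running Time]\label{lem:time}
Algorithm~\ref{alg:main} stops within the time stated in Lemma~\ref{lem:main}.
\end{lemma}

\begin{proof}
\textbf{Number of searches.}
By Observation~\ref{obs} and Lemma~\ref{lem:ds} there are at most $N/k$ extractions, and they add at most $N$ vertices to $P$ in total. Apart from $s$, every other addition to $P$ comes with the removal of an edge of $H$. So there are $O(N\delta)$ additions. Each search removes a vertex from $H$ or from $P$, so there are $O(N\delta)$ searches.

\smallskip\noindent\textbf{Cost of a search.}
Represent $H$ by a flag on each vertex of $G$, and $P$ by a doubly linked list with a pointer from each member to its position. A search keeps $\partial Z$ in a fresh Fibonacci heap ordered by label, and decreases a key whenever a scan lowers a label in $\partial Z$. It makes at most $k$ iterations, each with one heap extraction and $O(\delta)$ edge inspections, heap insertions and key decreases. The heap holds $O(k\delta)$ vertices. The search therefore takes $O(k\delta+k\log k)$ time, including erasing its temporary marks.

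Every vertex also points to the cluster of $\ds$ containing it, so the clusters that meet $Z$ are found in $O(k)$ time. Setting the pointers of a cluster, later clearing them, and possibly moving its vertices to $P$ take $O(k)$ time, which we charge to the search that inserted it.

\smallskip\noindent\textbf{Cost of the queue.}
Each search inserts at most one cluster. By Lemma~\ref{lem:ds}, all operations on $\ds$ take $O(N\delta\log\log N+(N/k)\log N)$ time. Adding the cost of the searches gives the bound.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} prove Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:main}.

\begin{thebibliography}{DMM$^+$25}

\bibitem[BFP$^+$73]{BFPRT73}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
Time bounds for selection.
\emph{J. Comput. Syst. Sci.}, 7(4):448--461, 1973.

\bibitem[BGST16]{BGST16}
G.~E. Blelloch, Y.~Gu, Y.~Sun, and K.~Tangwongsan.
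Parallel shortest-paths using radius stepping.
In \emph{SPAA}, 2016. arXiv:1602.03881.

\bibitem[BIRW26]{BIRW26}
G.~S. Brodal, J.~Iacono, C.~M. Rysgaard, and S.~Wild.
Partition-based simple heaps.
arXiv:2603.01206, 2026.

\bibitem[Dij59]{Dij59}
E.~W. Dijkstra.
A note on two problems in connexion with graphs.
\emph{Numerische Mathematik}, 1:269--271, 1959.

\bibitem[DLWX18]{DLWX18}
R.~Duan, K.~Lyu, H.~Wu, and Y.~Xie.
Single-source bottleneck path algorithm faster than sorting for sparse graphs.
arXiv:1808.10658, 2018.

\bibitem[DMM$^+$25]{DMMSY25}
R.~Duan, J.~Mao, X.~Mao, X.~Shu, and L.~Yin.
Breaking the sorting barrier for directed single-source shortest paths.
In \emph{STOC}, pages 36--44, 2025.

\bibitem[DMSY23]{DMSY23}
R.~Duan, J.~Mao, X.~Shu, and L.~Yin.
A randomized algorithm for single-source shortest path on undirected real-weighted graphs.
In \emph{FOCS}, pages 484--492, 2023.

\bibitem[DMSY26]{DMSY26}
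R.~Duan, X.~Mao, X.~Shu, and L.~Yin.
A faster directed single-source shortest path algorithm.
In \emph{ICALP}, LIPIcs 374, pages 81:1--81:23, 2026. arXiv:2602.07868.

\bibitem[Fre83]{Fre83}
G.~N. Frederickson.
Data structures for on-line updating of minimum spanning trees.
In \emph{STOC}, pages 252--257, 1983.

\bibitem[FT87]{FT87}
M.~L. Fredman and R.~E. Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms.
\emph{J. ACM}, 34(3):596--615, 1987.

\bibitem[GH26]{GH26}
I.~Gholami and M.~Hajiaghayi.
Linear single-source shortest path and minimum cut, almost.
arXiv:2611.34911, 2026.

\bibitem[GZ26]{GZ26}
V.~Grishin and A.~L. Zabokritskiy.
Improved bounds for directed SSSP in sparse and intermediate-density graphs.
arXiv:2611.26453, 2026.

\bibitem[KR26]{KR26}
A.~Kadria and L.~Roditty.
A faster undirected single-source shortest path algorithm.
arXiv:2609.15247, 2026.

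\bibitem[NP10]{NP10}
G.~Navarro and R.~Paredes.
On sorting, heaps, and minimum spanning trees.
\emph{Algorithmica}, 57(4):585--620, 2010.

\bibitem[Spe97]{Spe97}
T.~H. Spencer.
Time-work tradeoffs for parallel algorithms.
\emph{J. ACM}, 44(5):742--778, 1997.

\bibitem[SW20]{SW20}
B.~Sandlund and S.~Wild.
Lazy search trees.
In \emph{FOCS}, 2020. arXiv:2010.08840.

\bibitem[Yan26]{Yan26}
S.~Yan.
Lossless derandomization for undirected single-source shortest paths and approximate distance oracles.
In \emph{SOSA}, 2026. arXiv:2510.12598.

\end{thebibliography}
\end{document}
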